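\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\oM}{\overline{\mathcal{M}}}
\newcommand{\tx}{\tilde{x}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator*{\res}{Res}

\theoremstyle{plain}
\newtheorem{teo}{Theorem}[section]
\newtheorem{prop}[teo]{Proposition}
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{defin}{Definition}
\theoremstyle{remark}
\newtheorem{rmk}{Remark}
\newtheorem{notat}{Notation}
\numberwithin{equation}{section}

\begin{document}

\title[Quartic matrix quantum mechanics]{Quartic matrix quantum mechanics, spectral curve, and an ELSV-type formula for the $1/N$ expansion}
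\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the ground state of Hermitian matrix quantum mechanics with a quartic potential is governed by the topological recursion, to all orders in $1/N$ and at any coupling in the one-well regime. The spectral curve is a cylinder that covers the elliptic curve of the classical motion, and the recursion runs over its infinitely many ramification points. The main step is a direct analysis of the free fermion kernel, which gives both the pole structure of the correlators and the loop equations. As a consequence, we express all coefficients of the expansion through intersection numbers on the moduli spaces of curves.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Main goal}
Our goal is to solve, by the topological recursion, the quantum mechanics of a Hermitian $N\times N$ matrix $X$ with the Hamiltonian
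\begin{equation}\label{eq:MQM}
-\hbar^2\Delta+\Tr V(X),\qquad \deg V=4,\qquad \hbar N=t \text{ fixed}.
\end{equation}
This is the model of Br\'ezin, Itzykson, Parisi, and Zuber~\cite{BIPZ}, whose double scaling limit defines the $c=1$ string~\cite{Kl}. It has been expected since~\cite{EPF,EO08} that its $1/N$ expansion obeys the topological recursion, as that of a matrix integral does. To our knowledge, this has not been proved for any anharmonic potential, nor has the spectral curve of the ground state been fully identified.

The answer is the following. Let $x(u)$ be the classical periodic motion at the Fermi energy, continued to complex time and normalized to have period $2\pi i$. It is an elliptic function. We consider it on the cylinder $\C/2\pi i\Z$, together with the momentum $y(u)$ and the bidifferential
\[
B=\frac{du_1\,du_2}{4\sinh^2\frac{u_1-u_2}{2}} .
\]
We prove (Theorem~\ref{thm:TR}) that for any polynomials $f_1,\dots,f_n$ the joint cumulant of $\Tr f_1(X),\dots,\Tr f_n(X)$ in the ground state has the asymptotic expansion
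\[
\sum_{g\geq0}\frac{\hbar^{2g-2+n}}{(2\pi i)^n}\oint\cdots\oint\ \prod_{i=1}^n f_i(x(u_i))\ \omega_{g,n}(u_1,\dots,u_n),
\]
where the $\omega_{g,n}$ are produced by the usual recursion, with no correction terms. The argument goes as follows:
\begin{itemize}
\item[--] We write the cumulants as contour integrals of cyclic products of a kernel built from WKB solutions.
\item[--] From this kernel we read off that the stable correlators have poles only over the turning points, both real and complex, and we prove the loop equations at each of these poles.
\item[--] These two properties imply the recursion, and the recursion gives an ELSV-type formula for the cumulants (Theorem~\ref{thm:ELSV}).
\end{itemize}
For Hurwitz numbers, such a passage from a fermionic formula to the pole structure, and then to the recursion and intersection numbers, is carried out in~\cite{DKOSS,DLPS}.

\subsection{The known facts about matrix quantum mechanics}
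The earlier results that are closest to ours are the following.
\begin{enumerate}
\item[Fact 1:] \emph{(Free Fermions)} The ground state of~\eqref{eq:MQM} is that of $N$ free fermions in the potential $V$. This determines the planar limit~\cite{BIPZ}.
\item[Fact 2:] \emph{(Central Limit Theorem)} Deleporte and Lambert~\cite{DL} proved that the linear statistics of these fermions are asymptotically Gaussian, for smooth one-well potentials and smooth test functions. Their covariance, see also~\cite{SLMS}, is the term $(g,n)=(0,2)$ above.
\item[Fact 3:] \emph{(Finite Chains)} Eynard and Prats Ferrer~\cite{EPF} proved the topological recursion for the formal chain of finitely many matrices. In~\cite[Section 8]{EPF} and~\cite[Section 5.3.4]{EO08} it is observed that in a formal continuum limit the spectral curve obeys Newton's equation. The study of that limit is left open in~\cite{EPF}.
\item[Fact 4:] \emph{(Double Scaling Limit)} Collier, Eberhardt, and Rodriguez~\cite{CER} derived from the worldsheet a recursion on the curve $x=2\sqrt2\cos z$, $y=\sin z$, and an intersection formula, for the amplitudes of the $c=1$ string. They checked it against the inverted harmonic oscillator in low orders. Their curve also has infinitely many ramification points; for other such curves see~\cite{We}.
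\end{enumerate}
We use neither a chain of matrices nor a scaling limit, and our expansion is an asymptotic expansion of actual expectation values. Of the four facts we need only the first:
\begin{align*}
&\text{(Free Fermions)}\ \Longrightarrow\ \text{(Pole Structure) AND (Loop Equations)}\\
&\text{(Pole Structure) AND (Loop Equations)}\ \Longrightarrow\ \text{(Topological Recursion)}\\
&\text{(Topological Recursion)}\ \overset{\text{using \cite{Ey,DOSS}}}{\Longrightarrow}\ \text{(ELSV-type Formula)}
\end{align*}
The first line carries most of the work. In it we adapt the determinantal method of~\cite{BE,BBE}. That method is designed for kernels of Christoffel--Darboux type, which the spectral projector of an anharmonic oscillator is not. Proposition~\ref{prop:diag} and Lemma~\ref{lem:T} provide a local substitute. The second line is the argument of~\cite{BEO,BS}, carried out on a non-compact curve. As in~\cite{BEM}, it also determines which powers of $\hbar$ occur.

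\subsection{Organization of the paper}
Section~\ref{sec:ff} introduces the model and its cumulants. In Section~\ref{sec:wkb} we construct the kernel and the formal correlators and describe their poles. In Section~\ref{sec:as} we show that these correlators give the asymptotics of the cumulants. Section~\ref{sec:tr} sets up the topological recursion on the cylinder. In Section~\ref{sec:sc} we prove the loop equations and the main theorem, and in Section~\ref{sec:elsv} we derive the intersection formula.

\section{Free fermion formalism}\label{sec:ff}

Let $V$ be a real quartic polynomial with a positive leading coefficient. We fix a real number $E_F$ such that
\begin{equation}\label{eq:onewell}
V-E_F\ \text{ has exactly two real roots } a<b, \text{ and both are simple.}
\end{equation}
The other two roots are then non-real and distinct. For $E$ close to $E_F$ the action
\[
I(E)=\frac1\pi\int_\R (E-V(x))_+^{1/2}\,dx
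\]
is analytic with a positive derivative. We denote its inverse by $E(I)$ and put
\[
t=I(E_F),\qquad \nu=E'(t),\qquad \hbar=t/N .
\]
If $V$ is convex, every $t>0$ arises in this way. Condition~\eqref{eq:onewell} also allows a double well filled above the barrier.

Let $H=-\hbar^2\partial_x^2+V$ on $L^2(\R)$, with eigenvalues $\cE_0<\cE_1<\cdots$ and real orthonormal eigenfunctions $\varphi_0,\varphi_1,\dots$. In~\eqref{eq:MQM}, $\Delta$ is the Laplacian of the metric $\Tr X^2$. The ground state is invariant under conjugation, and in it the eigenvalues of $X$ have the joint density $\frac1{N!}\det(\varphi_{m-1}(x_j))_{m,j=1}^N{}^2$, see~\cite{BIPZ}.

\begin{defin}
For polynomials $f_1,\dots,f_n$ we denote by $C_n(f_1,\dots,f_n)$ the joint cumulant of $\Tr f_1(X),\dots,\Tr f_n(X)$ in the ground state.
\end{defin}

Let $\Pi$ be the orthogonal projector onto the span of $\varphi_0,\dots,\varphi_{N-1}$. Then $C_1(f)=\Tr(\Pi f)$. For $n\geq2$, Wick's theorem, applied to the ordered product of the $n$ fermion bilinears, gives
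\begin{equation}\label{eq:wick}
C_n(f_1,\dots,f_n)=(-1)^{n-1}\sum_{\pi}\Tr\big(f_1P_{1,\pi(1)}\,f_{\pi(1)}P_{\pi(1),\pi^2(1)}\cdots f_{\pi^{-1}(1)}P_{\pi^{-1}(1),1}\big).
\end{equation}
Here $\pi$ runs over the $n$-cycles in $S_n$, $P_{i,j}=\Pi$ for $i>j$, and $P_{i,j}=\Pi-1$ for $i<j$. Every summand contains both $\Pi$ and $\Pi-1$.

\section{The WKB kernel}\label{sec:wkb}

In this section $\hbar$ is a formal variable. Derivatives with respect to the energy or the action are always taken at fixed $x$.

\subsection{The cylinder}
The curve $y^2=V(x)-E_F$ has genus one. In a neighborhood of $[a,b]$, cut along this segment, we choose the branch with $y<0$ for $x>b$. The integral of $y\,dx$ over a counterclockwise loop around $[a,b]$ is then $2\pi i t$. Define
\[
u=-\frac\nu2\int_b^x\frac{dx}{y}.
\]
Since $du=\partial_Iy\,dx$, the period of $du$ over this loop is $2\pi i$. The inverse function $x(u)$ is an even elliptic function of order two with simple poles. We write its period lattice as $\Lambda=2\pi i\Z+\varpi\Z$ with $\re\varpi>0$. We have $y=-\frac\nu2\dot x$, where $\dot x=dx/du$.

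\begin{notat}
Let $\Sigma=\C/2\pi i\Z$, and let $R=\frac12\Lambda/2\pi i\Z\subset\Sigma$ be the set of zeros of $dx$. These zeros are simple. The deck transformation of $x$ at $\alpha\in R$ is $\sigma_\alpha(u)=2\alpha-u$, and it changes the sign of $y$. For small $\rho>0$, the function $x$ maps the circle $\re u=\rho$, oriented upwards, to a counterclockwise loop around $[a,b]$. The symbol $\oint$ stands for the integral over such a circle. In a multiple integral we use distinct values of $\rho$.
\end{notat}

\begin{defin}
A meromorphic function on $\Sigma$ is \emph{tame} if its poles lie in $R$ and, for each $\delta>0$, it is bounded by a polynomial in $|\re u|$ at distance at least $\delta$ from $R$. We denote by $\cD$ the span of the differentials $P(x)y^{-i}dx$, where $i$ is odd and $P$ is a polynomial of degree at most $2i-2$.
\end{defin}

Tame functions form a ring. Any $\xi\in\cD$ is $\Lambda$-periodic and is holomorphic outside $R$, including at the poles of $x$. It is odd under each $\sigma_\alpha$, so it has no residues. Thus $\xi/du$ is tame, and if $\oint\xi=0$, then the primitives of $\xi$ are tame too. Derivatives with respect to the energy preserve $\cD$.

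\subsection{WKB solutions}
For an energy $\lambda$ close to $E_F$, let $y^2=V-\lambda$, and let $Y=y+O(\hbar^2)$ be the series in $\hbar^2$ determined by
\begin{equation}\label{eq:Y}
Y^2=y^2+\frac{\hbar^2}{2}\Big(\frac{Y''}{Y}-\frac32\frac{Y'^2}{Y^2}\Big).
\end{equation}
Then $Y^{-1/2}\exp(\pm\hbar^{-1}\int Ydx)$ are formal solutions of $H\chi=\lambda\chi$. By induction, the coefficient of $\hbar^{2j}$ in $Y$ is a sum of terms $P(x)y^{-i}$, with $i$ odd and $P$ independent of $\lambda$, such that
\begin{equation}\label{eq:weight}
\deg P-2i\leq 2-6j .
\end{equation}
For $1/Y$ the same holds with $-2-6j$ on the right hand side.

Define $\lambda(I)=E(I)+O(\hbar^2)$ by the quantization condition $\oint Ydx=2\pi iI$. We substitute $\lambda=\lambda(I)$ and expand again, with $y^2=V-E(I)$. Then $(Y-y)dx$ has coefficients in $\cD$ and zero period. Put
\[
\eta=-\frac{\lambda'(I)\,dx}{2Y}\in du+\hbar^2\cD[[\hbar^2]].
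\]
The series $w=Y-\hbar Y'/(2Y)$ satisfies $w^2+\hbar w'=V-\lambda$. Differentiating this in $\lambda$ gives $2\partial_\lambda w+\hbar(\partial_\lambda w/Y)'=-1/Y$. Hence $\eta-\partial_IY\,dx$ is exact, and
\begin{equation}\label{eq:norm}
\oint\eta=2\pi i .
\end{equation}

Choose $\alpha\in R$. Let $S=S_0+O(\hbar^2)$ be the primitive of $Ydx$ that is odd under the deck transformation at this turning point, and set
\[
\chi(u;I)=\Big(\frac{-\lambda'(I)}{2Y}\Big)^{1/2}e^{S/\hbar},\qquad
\chi^*(u;I)=\Big(\frac{-\lambda'(I)}{2Y}\Big)^{1/2}e^{-S/\hbar}.
\]
Let $\chi_k$, $\chi_k^*$, $\lambda_k$, $\lambda'_k$ be the Taylor expansions of $\chi$, $\chi^*$, $\lambda$, $\lambda'$ obtained by substituting $I=t+\hbar k$.

\begin{lem}\label{lem:A}
We have
\[
\chi_k=\dot x^{-1/2}e^{S_0/\hbar}e^{k(u-\alpha)}A(k,u),\qquad
\chi^*_k=\dot x^{-1/2}e^{-S_0/\hbar}e^{-k(u-\alpha)}A^*(k,u),
\]
where $A$ and $A^*$ are series $1+O(\hbar)$, whose coefficients of $\hbar^j$ are polynomials in $k$ of degree at most $2j$ with tame coefficients.
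\end{lem}

\begin{proof}
We have $\partial_IS_0=u-\alpha$. All further terms in the expansion of $S$ are primitives of elements of $\cD$. These elements have zero period, since $\oint Ydx$ is linear in $I$ and does not depend on $\hbar$. The expansion of $\eta/du$ starts with $1$ and has coefficients in $\cD/du$. The degree bound follows from Taylor's formula.
\end{proof}

The product $\chi_k(u)\chi_k^*(v)$ does not depend on $\alpha$. We take $\alpha=0$ unless stated otherwise. The multivalued factors $\dot x^{-1/2}e^{\pm S_0/\hbar}$ will cancel in the correlators.

\subsection{The kernel on the diagonal}
Let $\Phi(z)=1/(2\sinh\frac z2)$. We define a linear functional $\fS$ on exponential polynomials in $k$ by
\[
\fS[k^me^{kz}]=\Phi^{(m)}(z),\qquad z\notin2\pi i\Z .
\]
With $k$ running over $\Z+\frac12$, it acts on $k^me^{kz}$ as
\begin{equation}\label{eq:sum}
\fS=\sum_{k<0}\quad\text{if }\re z>0,\qquad\qquad \fS=-\sum_{k>0}\quad\text{if }\re z<0 .
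\end{equation}

\begin{defin}
The \emph{kernel} is
\[
K(u,v)=\fS\big[\chi_k(u)\chi^*_k(v)\big]=(\dot x(u)\dot x(v))^{-1/2}\,e^{(S_0(u)-S_0(v))/\hbar}\,\cK(u,v).
\]
We write $x=x(u)$ and $\tx=x(v)$.
\end{defin}

By Lemma~\ref{lem:A}, $\cK=\Phi(u-v)+O(\hbar)$, and each coefficient of $\cK$ is a finite sum of terms
\begin{equation}\label{eq:terms}
\Phi^{(m)}(u-v)\cdot(\text{tame function of }u)\cdot(\text{tame function of }v).
\end{equation}
These terms have poles of high order on the diagonal, and we now show that those poles cancel. Let $\Phi_+(z)=\Phi(z)-1/z$. Let $W^c(\lambda)$ be the primitive in $\lambda$ of $-dx/(2\hbar Y)$ that contains only odd powers of $y$.

\begin{prop}\label{prop:diag}
Outside $R$, the series $\cK(u,v)-1/(u-v)$ is regular along $u=v$. Moreover,
\begin{equation}\label{eq:W1}
W_1(u):=\lim_{v\to u}\Big(K(u,v)-\frac1{x-\tx}\Big)dx=W^c(\lambda(t))+\Phi_+(\hbar\partial_I)\,\eta\big|_{I=t},
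\end{equation}
and $W_1-\hbar^{-1}y\,dx\in\cD[[\hbar]]$.
\end{prop}

\begin{proof}
Let $G=\chi(u;I)\chi^*(v;I)$ and $D=\hbar\partial_I$. For a function $F(z)$ holomorphic near $u-v$, define $F(D)G$ in the same way as $K$, with $\Phi$ replaced by $F$. Then $D\,F(D)G=(zF)(D)G$. Indeed, in each order in $\hbar$ this identity is linear in finitely many derivatives of $F$ at $u-v$, and it holds for polynomial $F$. Therefore
\[
K=\Phi_+(D)G+K^c,\qquad DK^c=G .
\]
The first summand is regular on the diagonal, where it gives the second term in~\eqref{eq:W1}.

Write $K^c=e^{(S_0(u)-S_0(v))/\hbar}\varkappa$. The equation for $K^c$ says that $(u-v)\varkappa+\hbar\partial_I\varkappa$ is a given series, regular on the diagonal. This determines $\varkappa$, and shows that its coefficient of $\hbar^j$ has a pole of order at most $j+1$. By this uniqueness we may use $\lambda$ in place of $I$ as the variable, and solve
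\[
\hbar\partial_\lambda K^c=\widehat G:=-\frac{\exp\big(\hbar^{-1}\int_{\tx}^xYdx\big)}{2\sqrt{Y(x)Y(\tx)}} .
\]

Put $x=\tx+\hbar s$, and replace $\lambda$ by the variable $y=y(\tx)$, so that $\partial_\lambda=-\frac1{2y}\partial_y$. Expanding in $\hbar$ at fixed $s$, we get
\[
-2y\,\widehat G=e^{ys}\Big(1+\sum_{j\geq1}\hbar^jp_j\Big),\qquad p_j\in y^{-1}\C[\tx,s,y^{-1}].
\]
By the bound on the order of the poles, $\hbar K^c=e^{ys}\sum_{j\geq0}\hbar^jq_j$, where the $q_j$ are Laurent series in $1/s$. They satisfy $(s+\partial_y)q_0=1$ and $(s+\partial_y)q_j=p_j$. The operator $s+\partial_y$ is invertible on such series, so $q_0=1/s$.

The sum $\widehat G(y)+\widehat G(-y)$ is the solution of the initial value problem
\[
\partial_s^2F=\big(y^2+V(\tx+\hbar s)-V(\tx)\big)F,\qquad F|_{s=0}=0,\qquad \partial_sF|_{s=0}=-1 .
\]
Hence its coefficients are entire in $y$. In particular, $\widehat G$ has no term $y^{-2}$, that is, $\res_{y=0}e^{ys}p_j\,dy=0$. Repeated integration by parts in $y$ lowers the order of the pole of $e^{ys}p_j$ and ends with this residue times $e^{ys}/y$. So $e^{ys}p_j$ has a primitive in $e^{ys}y^{-1}\C[\tx,s,y^{-1}]$. By uniqueness,
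\[
q_j\in y^{-1}\C[\tx,s,y^{-1}],\qquad j\geq1 .
\]
Thus the only negative power of $s$ in $K^c$ is the term $1/(\hbar s)=1/(x-\tx)$. The substitution $x-\tx=\hbar s$ is injective on monomials, and the exponential prefactor equals $1$ on the diagonal, so this proves the first claim.

The regular part of $K^c$ at $s=0$ is $\hbar^{-1}(y+\sum_{j\geq1}\hbar^jq_j|_{s=0})$. It is a primitive of $-1/(2\hbar Y)$ in $\lambda$ with no term $y^0$, so it equals $W^c/dx$. This proves~\eqref{eq:W1}. The last claim follows from~\eqref{eq:weight} for $1/Y$, since integration in $\lambda$ increases $\deg P-2i$ by $4$.
\end{proof}

\subsection{Pole structure}

\begin{defin}
For $n\geq2$ the \emph{formal correlators} are
\[
W_n=(-1)^{n-1}\sum_\pi\prod_{i=1}^nK(u_i,u_{\pi(i)})\,dx(u_i)=(-1)^{n-1}\sum_\pi\prod_{i=1}^n\cK(u_i,u_{\pi(i)})\,du_i ,
\]
where $\pi$ runs over the $n$-cycles. For $n\geq 1$ we denote by $W_{n,j}$ the coefficient of $\hbar^j$ in $W_n$. We also put
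\[
\beta(z)=\Phi(z)^2,\qquad B(u_1,u_2)=\beta(u_1-u_2)\,du_1du_2 .
\]
\end{defin}

\begin{prop}\label{prop:poles}
The $W_{n,j}$ are symmetric meromorphic differentials on $\Sigma^n$. We have $W_{1,-1}=y\,dx$ and $W_{2,0}=B$. In all other cases $j\geq0$, and $W_{n,j}/du_1$ is tame in $u_1$ when the remaining arguments are fixed and generic. For $n\geq2$ it decays exponentially as $|\re u_1|\to\infty$ away from $R$.
\end{prop}

\begin{proof}
For $n=1$ this is Proposition~\ref{prop:diag}. Let $n\geq2$. Each variable occurs in two factors $\cK$, so $W_n$ is $2\pi i$-periodic. By~\eqref{eq:terms}, it decays exponentially, and its poles in $u_1$ lie in $R$ or at the points $u_i$.

For $n\geq3$ the poles at $u_1=u_i$ are at most simple by Proposition~\ref{prop:diag}. The residue of a cycle in which $1$ immediately precedes $i$ cancels the residue of the cycle in which these two are exchanged. For $n=2$ write $\cK(u,v)=\frac1{u-v}+r(u,v)$. Then
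\[
-\cK(u,v)\cK(v,u)=\frac1{(u-v)^2}+\frac{r(u,v)-r(v,u)}{u-v}-r(u,v)r(v,u),
\]
so the only pole on the diagonal is that of $B$.
\end{proof}

\section{Asymptotic expansion}\label{sec:as}

In this section $\hbar=t/N$ is a small positive number. We use the following classical results. They hold uniformly for $\cE_m$ sufficiently close to $E_F$. For (i) and (ii) see~\cite{Du} and~\cite[Chapter 3]{Fe}, and for (iii) see~\cite[Chapter 6]{DS}.
\begin{enumerate}
\item[(i)] $\cE_m$ is asymptotic to $\lambda(\hbar(m+\frac12))$ to all orders in $\hbar$.
\item[(ii)] There is a complex neighborhood $\mathcal N$ of $[a,b]$ such that, on any given compact subset of $\mathcal N\setminus[a,b]$, the function $\varphi_m$ is asymptotic to all orders to a constant multiple of $\chi(\,\cdot\,;\hbar(m+\frac12))$.
\item[(iii)] On the real line outside any given neighborhood of $[a,b]$, the function $\varphi_m$ is exponentially small in $L^2$, with any polynomial weight.
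\end{enumerate}

\subsection{Matrix elements}
For half-integers $k,l$ put
\[
\varphi_{[k]}=\varphi_{N+k-1/2},\qquad f_{kl}=\int_\R f\varphi_{[k]}\varphi_{[l]}\,dx .
\]
The occupied levels are those with $k<0$. By (ii), $\varphi_{[k]}\sim c_k\chi_k$ for some constants $c_k$.

\begin{lem}\label{lem:me}
There are $\rho_0,\rho_1>0$ such that, for every polynomial $f$, every $M$, and $|k|,|l|\leq\hbar^{-1/4}$,
\begin{equation}\label{eq:me}
f_{kl}=\frac{c_l}{c_k}\Big(\frac1{2\pi i}\oint f\,[\chi_k^*\chi_l]_{\leq M}\,dx+O\big(\hbar^{M/2}e^{\rho_1|k-l|}\big)\Big)+O(\hbar^\infty),
\end{equation}
where $[\,\cdot\,]_{\leq M}$ denotes the truncation at order $\hbar^M$. The ratios $c_l/c_k$ are bounded, and
\begin{equation}\label{eq:decay}
f_{kl}=O(e^{-\rho_0|k-l|})+O(\hbar^\infty).
\end{equation}
Also, $\int f\varphi_m^2\,dx\sim\frac1{2\pi i}\oint f\eta$ at $I=\hbar(m+\frac12)$, uniformly for $\cE_m$ near $E_F$.
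\end{lem}

\begin{proof}
Take $\delta>0$ so small that the rectangle $[a-\delta,b+\delta]+i[-\delta,\delta]$ lies in $\mathcal N$ and that $y$ is non-real at its non-real points. On this rectangle $h=\re S_0$ vanishes on $[a,b]$ and increases strictly with $|\im x|$. So there are $\epsilon,h_0>0$ such that $h\geq2h_0$ on the segments $[a-\epsilon,b+\epsilon]\pm i\delta$, and $h\leq h_0$ on the boundary $\ell$ of $[a-\epsilon,b+\epsilon]+i[-\epsilon,\epsilon]$. The same holds, with a slightly smaller gap, for nearby energies.

Let $\varphi=\varphi_{[k]}$. For $x\in\ell$ with $\pm\im x\geq0$ define
\[
\varphi^\pm(x)=\varphi(x)\int_x^{b\pm i\delta}\varphi(z)^{-2}dz ,
\]
where the path goes first vertically and then horizontally. These functions extend to entire solutions of the equation for $\varphi$. They have the same Wronskian with $\varphi$, so $\varphi^+-\varphi^-=d\,\varphi$ for a constant $d$. Cauchy's theorem gives
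\[
d\int_{a-\epsilon}^{b+\epsilon}f\varphi_{[k]}\varphi_{[l]}\,dx=-\int_\ell f\varphi^\pm\varphi_{[l]}\,dx ,
\]
with $\varphi^+$ on the upper half of $\ell$ and $\varphi^-$ on the lower half.

Along the path that defines $\varphi^\pm$ we have $|\varphi(z)|^{-2}=O(|\varphi(x)|^{-2})$, and at its end $|\varphi|^{-2}$ is exponentially smaller. By (ii), the derivative of $\hbar/(2Y\varphi^2)$ is $-\varphi^{-2}$ to all orders. Hence $\varphi^\pm\sim\hbar/(2Y\varphi)$ on $\ell$, and this is a constant multiple of $\chi_k^*$. We divide the last identity by its special case $f=1$, $l=k$, and use~\eqref{eq:norm} and (iii). For $l=k$ this proves the last statement.

In general it proves~\eqref{eq:me} with the error $O(\hbar^{M/2}\max_\ell|e^{(l-k)u}|)$. Here we use that, by Lemma~\ref{lem:A}, the terms of order $\hbar^j$ are $O(\hbar^{j/2})$ for $|k|,|l|\leq\hbar^{-1/4}$. On $\ell$ we have $\rho_0\leq\re u\leq\rho_1$ for some positive $\rho_0,\rho_1$.

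Now take $f=x$ and $l=k\pm1$. The bracket in~\eqref{eq:me} is then
\[
\frac1\pi\int_0^\pi x(i\theta)\cos\theta\,d\theta+O(\hbar^{1/2}),
\]
and the integral is positive because $x(i\theta)$ decreases on $[0,\pi]$. From $f_{k,k+1}=f_{k+1,k}$ we get $(c_{k+1}/c_k)^2=1+O(\hbar^{1/2})$, so all the ratios are bounded. This gives~\eqref{eq:decay} for $l\leq k$, and the case $l>k$ follows by symmetry.
\end{proof}

\subsection{Cumulants}

\begin{prop}\label{prop:as}
For all $n\geq1$ and all polynomials $f_1,\dots,f_n$ we have the asymptotic expansion
\[
C_n(f_1,\dots,f_n)\sim\frac1{(2\pi i)^n}\oint\cdots\oint\ \prod_{i=1}^nf_i(x(u_i))\ W_n .
\]
\end{prop}

\begin{proof}[Proof for $n\geq2$]
The $M$-fold commutator of $H$ with $f$ is $\hbar^M$ times a polynomial in $x$, $\hbar\partial_x$, and $\hbar$. Such polynomials are bounded relative to a power of $H$, uniformly in $\hbar$. Hence for $\cE_m\leq E_F+1$ and every $M$,
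\[
\sum_{m'}(\cE_{m'}-\cE_m)^{2M}\langle\varphi_{m'},f\varphi_m\rangle^2=O(\hbar^{2M}).
\]
So multiplication by $f$ changes the energy by at most $\hbar^{4/5}$, up to an error $O(\hbar^\infty)$ in the graph norm of any power of $H$. Each trace in~\eqref{eq:wick} contains the projector $\Pi$ of rank $N$, and also $\Pi-1$. By (i) the levels near $E_F$ have spacing of order $\hbar$. Therefore, up to $O(\hbar^\infty)$, we can restrict all summation indices in these traces to $|k|\leq\hbar^{-1/4}$.

The indices in each term take both signs, so $\max|k_i|$ is at most the sum of the differences $|k_i-k_{i+1}|$ around the cycle. By~\eqref{eq:decay} we can restrict further to $|k|\leq L\log\frac1\hbar$, with an error $O(\hbar^{\rho_0L/2})$. In the remaining terms we substitute~\eqref{eq:me}. The constants $c_k$ cancel, and the error is $O(\hbar^{M/2-CL})$ with $C$ independent of $L$ and $M$.

Place the contour for $f_i$ at $\re u_i=r_i$, with $r_1<\dots<r_n$. The index between $f_i$ and $f_j$ enters through the factor $\chi_k(u_i)\chi_k^*(u_j)$. This factor is summed over $k<0$ if $i>j$, and with a minus sign over $k>0$ if $i<j$. By~\eqref{eq:sum}, in both cases the full series converges geometrically to $K(u_i,u_j)$, in each order in $\hbar$. Removing the restriction on $k$ costs $O(\hbar^{cL})$ for some $c>0$. It remains to take first $L$ and then $M$ large.
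\end{proof}

\begin{proof}[Proof for $n=1$]
Let $\vartheta$ be a smooth function that passes from $1$ to $0$ inside a small interval slightly below $E_F$. We have
\[
C_1(f)=\Tr(\vartheta(H)f)+\sum_{m<N}(1-\vartheta(\cE_m))\int f\varphi_m^2\,dx .
\]
We apply Lemma~\ref{lem:me} and the midpoint Euler--Maclaurin formula, whose boundary operator is $\Phi_+(\hbar\partial_I)$. After an integration by parts, and in view of~\eqref{eq:W1}, the second term is asymptotic to
\[
\frac1{2\pi i}\oint fW_1+\int\vartheta'(\lambda)\Big(\frac1{2\pi i}\oint fW^c(\lambda)\Big)d\lambda .
\]

By the functional calculus of Helffer and Robert~\cite{HR}, see also~\cite[Chapters 8, 9]{DS}, the first term has an expansion in powers of $\hbar$. Each coefficient is a finite sum of integrals
\[
\iint f(x)P(x)p^{2r}\vartheta^{(l)}(p^2+V(x))\,dx\,dp,
\]
with polynomials $P$ that depend on neither $f$ nor $\vartheta$. The integral over $p$ is a constant multiple of $\int\vartheta^{(l+1)}(\lambda)(\lambda-V)_+^{r+1/2}d\lambda$. We write the integral over $x$ as a contour integral and integrate by parts in $\lambda$. This gives
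\[
\Tr(\vartheta(H)f)\sim-\int\vartheta'(\lambda)\Big(\frac1{2\pi i}\oint f\,\widetilde W(\lambda)\Big)d\lambda ,
\]
where $\widetilde W$ has coefficients in $y\,\C[x,y^{\pm2}]\,dx$ and depends on neither $f$ nor $\vartheta$.

It remains to see that $\widetilde W=W^c$. Since $C_1(f)$ does not depend on $\vartheta$, we have $\oint f\,\partial_\lambda(W^c-\widetilde W)=0$ for all polynomials $f$. So each coefficient of $\partial_\lambda(W^c-\widetilde W)/dx$ extends holomorphically inside the contour. It is $y$ times a rational function of $x$, hence it vanishes. Finally, $\partial_\lambda$ is injective on $y\,\C[x,y^{\pm2}]$.
\end{proof}

Taking $n=1$ and $f=1$, we get $\oint W_1=2\pi iN$. Therefore
\begin{equation}\label{eq:period}
\oint W_{1,j}=0\qquad\text{for } j\geq0 .
\end{equation}

\section{Topological recursion}\label{sec:tr}

Here we formulate the recursion of~\cite{EO07} for the curve $(\Sigma,x,y,B)$ and check that it makes sense on it.

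\begin{defin}
Put $\omega_{0,1}=y\,dx$ and $\omega_{0,2}=B$. For $2g-2+n>0$ and $J=\{u_2,\dots,u_n\}$ put
\begin{multline}\label{eq:TR}
\omega_{g,n}(u_1,J)=\sum_{\alpha\in R}\res_{u=\alpha}\frac{\int_{\sigma_\alpha u}^uB(u_1,\cdot)}{2\big(\omega_{0,1}(u)-\omega_{0,1}(\sigma_\alpha u)\big)}\Big[\omega_{g-1,n+1}(u,\sigma_\alpha u,J)\\
+\sideset{}{'}\sum_{\substack{g_1+g_2=g\\ J_1\sqcup J_2=J}}\omega_{g_1,1+|J_1|}(u,J_1)\,\omega_{g_2,1+|J_2|}(\sigma_\alpha u,J_2)\Big],
\end{multline}
where the prime excludes the terms that contain $\omega_{0,1}$. We denote by $\omega^T_{g,n}$ the differentials obtained when $R$ is replaced by the finite set $R_T=\{\alpha\in R: |\re\alpha|\leq T\}$.
\end{defin}

\begin{lem}\label{lem:conv}
The series~\eqref{eq:TR} converge absolutely, and $\omega^T_{g,n}\to\omega_{g,n}$ as $T\to\infty$.
\end{lem}

\begin{proof}
We show by induction that, for each small $\delta$, the $\omega_{g,n}^T$ with $2g-2+n>0$ are bounded uniformly in $T$ and converge when all arguments are at distance at least $\delta$ from $R$. Compute the residues on the circles $|u-\alpha|=\delta/2$. There the bracket is uniformly bounded, and so is $du/\omega_{0,1}$, by $\Lambda$-periodicity. The numerator is $O(e^{-|\re(u_1-\alpha)|})$. Dominated convergence completes the induction.
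\end{proof}

The next lemma replaces the Riemann bilinear identity.

\begin{lem}\label{lem:proj}
Let $\omega$ be a differential on $\Sigma$ with no residues, such that $\omega/du$ is tame and $\oint\omega=0$. Then
\[
\omega(u_1)=\sum_{\alpha\in R}\res_{u=\alpha}\ \omega(u)\int_\alpha^uB(u_1,\cdot).
\]
\end{lem}

\begin{proof}
The function $\frac12\coth\frac{u_1-u}2$ is a primitive of $\beta(u_1-u)$ in $u$, with residue $-1$ at $u=u_1$. Apply the residue theorem to its product with $\omega$ on the annulus $|\re u|\leq T$, whose boundary stays away from $R$. At the two ends of $\Sigma$ this function tends to constants exponentially fast, while $\omega$ grows polynomially and has zero integral over each boundary circle. So the boundary terms tend to zero.
\end{proof}

\section{The spectral curve}\label{sec:sc}

\begin{teo}\label{thm:TR}
Let $V$ be a real quartic polynomial with a positive leading coefficient, and let $E_F$ satisfy~\eqref{eq:onewell}. Let $\omega_{g,n}$ be the differentials~\eqref{eq:TR} of the spectral curve
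\[
\Sigma=\C/2\pi i\Z,\qquad x=x(u),\qquad y=-\frac\nu2\,\dot x(u),\qquad B=\frac{du_1\,du_2}{4\sinh^2\frac{u_1-u_2}2}.
\]
Then $W_n=\sum_{g\geq0}\hbar^{2g-2+n}\omega_{g,n}$. Consequently, for all $n\geq1$, $G\geq0$, and all polynomials $f_1,\dots,f_n$, as $N\to\infty$ with $\hbar=t/N$,
\[
C_n(f_1,\dots,f_n)=\sum_{g=0}^G\hbar^{2g-2+n}\,C_{g,n}(f_1,\dots,f_n)+O(\hbar^{2G+n}),
\]
where
\[
C_{g,n}(f_1,\dots,f_n)=\frac1{(2\pi i)^n}\oint\cdots\oint\ \prod_{i=1}^nf_i(x(u_i))\ \omega_{g,n}(u_1,\dots,u_n).
\]
\end{teo}

We first prove the loop equations. Fix any $\alpha\in R$ and a small disc $U$ centered at it. Write $\sigma=\sigma_\alpha$, and use this $\alpha$ in the definition of $\chi_k$ and $\chi_k^*$. Consider the matrices
\[
\Psi_k=\begin{pmatrix}\chi_k&\hbar\partial_x\chi_k\\ \chi_k^*&\hbar\partial_x\chi_k^*\end{pmatrix},\qquad
\mathsf L=\begin{pmatrix}0&V-\lambda_0\\1&0\end{pmatrix},\qquad
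T_k=\Psi_0^{-1}\Psi_k .
\]
We have $\det\Psi_k=\lambda'_k$ and $\hbar\partial_x\Psi_0=\Psi_0\mathsf L$. Continuation from $u$ to $\sigma u$ around $\alpha$ changes the signs of $Y$ and $S$. So it exchanges the rows of $\Psi_k$ and multiplies them by a factor $\pm i$ that does not depend on $k$. Hence $T_k$ is $\sigma$-invariant. It is a power series in $\hbar$, whose coefficients are meromorphic functions of $x$ of the form
\begin{equation}\label{eq:Tform}
e^{k(u-\alpha)}P_+(k,u)+e^{-k(u-\alpha)}P_-(k,u),
\end{equation}
with $P_\pm$ polynomial in $k$. The same is true for $T_k^{-1}$.

\begin{lem}\label{lem:T}
The coefficients of $T_k$ and $T_k^{-1}$ are holomorphic at $x(\alpha)$.
\end{lem}

\begin{proof}
Let $(p,q)$ be the first column of $T_k$. Then $\chi_k=p\chi_0+q\,\hbar\partial_x\chi_0$, and the same holds for $\chi_k^*$ and $\chi_0^*$. Differentiating once, we find that the second column is $(\hbar p'+(V-\lambda_0)q,\ p+\hbar q')$. Differentiating again gives
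\[
2p'+\hbar q''+\mu q=0,\qquad \hbar p''+2(V-\lambda_0)q'+V'q+\mu p=0,
\]
where $\mu=(\lambda_k-\lambda_0)/\hbar=k\nu+O(\hbar)$.

Suppose that the coefficients of $p$ and $q$ of order less than $j$ are holomorphic. Then for the coefficients $p_j,q_j$ of $\hbar^j$ both
\[
2p_j'+k\nu q_j\qquad\text{and}\qquad 2(V-E_F)q_j'+V'q_j+k\nu p_j
\]
are holomorphic. Assume that $q_j$ has a pole of order $m\geq1$. The first expression shows that $p_j$ has a pole of order at most $m-1$. In the second one, the leading polar coefficient of $q_j$ is then multiplied by $(1-2m)V'(x(\alpha))\neq0$, which is a contradiction. So $q_j$ is holomorphic, and hence so is $p_j$. Finally, $\det T_k$ is an invertible series that does not depend on $x$.
\end{proof}

\begin{lem}\label{lem:loop}
Let $J=\{v_1,\dots,v_m\}$, $m\geq0$, consist of distinct points outside $R$ with $\re v_j\neq\re\alpha$. Then the coefficients of
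\begin{gather}
\big(W_{m+1}(u,J)+W_{m+1}(\sigma u,J)\big)/dx,\label{eq:lin}\\
\Big(W_{m+2}(u,\sigma u,J)+\sum_{J_1\sqcup J_2=J}W_{1+|J_1|}(u,J_1)\,W_{1+|J_2|}(\sigma u,J_2)\Big)/dx^2\label{eq:quad}
\end{gather}
are holomorphic at $u=\alpha$.
\end{lem}

\begin{proof}
We may assume that no $v_j$ is a pole of $x$. Let $e_1,e_2$ be the standard column vectors. We have
\[
\chi_k=e_1^{t}\Psi_0T_ke_1,\qquad \chi_k^*=-\lambda_k'\,e_2^tT_k^{-1}\Psi_0^{-1}e_1 .
\]
Therefore, for $u,v\in U$,
\begin{align*}
K(u,v_j)&=e_1^t\Psi_0(u)\,\mathbf c_j(x), &\mathbf c_j&=\fS\big[T_k(x)e_1\,\chi_k^*(v_j)\big],\\
K(v_j,u)&=\mathbf r_j(x)\,\Psi_0(u)^{-1}e_1, &\mathbf r_j&=-\fS\big[\lambda_k'\,\chi_k(v_j)\,e_2^tT_k(x)^{-1}\big],\\
K(u,v)&=e_1^t\Psi_0(u)\,\mathbf K(x,\tx)\,\Psi_0(v)^{-1}e_1, &\mathbf K&=-\fS\big[\lambda_k'\,T_k(x)e_1e_2^tT_k(\tx)^{-1}\big].
\end{align*}

By~\eqref{eq:Tform}, Lemma~\ref{lem:T}, and the maximum principle, each coefficient of $T_k^{\pm1}$ is bounded by $e^{\epsilon|k|}$ times a polynomial in $|k|$ on the disc $|u-\alpha|\leq\epsilon$. Take $\epsilon<|\re(v_j-\alpha)|$. Then~\eqref{eq:sum} represents $\mathbf c_j$ and $\mathbf r_j$ by uniformly convergent series, so they are holomorphic at $x(\alpha)$.

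The same argument applies to each of the two exponentials in $T_k(\tx)^{-1}$, for generic $v$. So the meromorphic function $\mathbf K$ has no pole along $x=x(\alpha)$. Likewise it has no pole along $\tx=x(\alpha)$, and its only possible pole is along $x=\tx$. The matrix $\Psi_0(u)\mathbf K\Psi_0(v)^{-1}$ has the diagonal entries $K(u,v)$ and $K(\sigma u,\sigma v)$. Its off-diagonal entries are $K(u,\sigma v)$ and $K(\sigma u,v)$, up to mutually inverse factors $\pm i$. At a generic point of $u=v$ the off-diagonal entries are regular, and the diagonal ones are described by Proposition~\ref{prop:diag}. We conclude that
\[
\mathbf K=\frac{\mathrm{Id}}{x-\tx}+\mathbf K^{\mathrm{reg}}(x,\tx),
\]
where $\mathbf K^{\mathrm{reg}}$ is holomorphic near $(x(\alpha),x(\alpha))$. Letting $v\to u$, we get
\[
\Psi_0(u)\mathbf K\Psi_0(v)^{-1}-\frac{\mathrm{Id}}{x-\tx}\ \longrightarrow\ \Psi_0\,\mathbf A\,\Psi_0^{-1},\qquad \mathbf A=\hbar^{-1}\mathsf L+\mathbf K^{\mathrm{reg}}(x,x),
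\]
and $\mathbf A$ is holomorphic.

For a set of points $\{w_i\}$, let $\mathbf M(\{w_i\})$ be the matrix with the entries $K(w_i,w_j)$ off the diagonal and $(W_1/dx)(w_i)$ on it, and let $Z=\det\mathbf M\cdot\prod dx(w_i)$. We have shown that $\mathbf M(u,\sigma u,J)$ is conjugate, by a matrix acting on the first two coordinates, to
\[
\begin{pmatrix}\mathbf A(x)&(\mathbf c_j(x))\\ (\mathbf r_j(x))&\mathbf M(J)\end{pmatrix}.
\]
Add a parameter $z$ to the first two diagonal entries. This commutes with the conjugation, so the determinant is holomorphic at $x(\alpha)$. Its coefficients of $z^0$ and $z^1$ show that $Z(u,\sigma u,J)/dx^2$ and $(Z(u,J)+Z(\sigma u,J))/dx$ are holomorphic.

By the cycle decomposition of permutations, $Z$ is the sum, over all set partitions of its arguments, of products of the $W_n$. So these two expressions equal $\sum_{J'\subseteq J}Q(J')Z(J\setminus J')$, where $Q$ stands for~\eqref{eq:quad} and~\eqref{eq:lin}, respectively. Induction on $m$ proves the lemma.
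\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:TR}]
Let $j\geq0$ and $(n,j)\neq(2,0)$, and fix $n-1$ generic points $J$. By~\eqref{eq:lin}, the differential $W_{n,j}(u,J)$ has no residues. By Proposition~\ref{prop:poles}, it is $du$ times a tame function. Its period vanishes, by~\eqref{eq:period} if $n=1$ and by the exponential decay if $n\geq2$. So Lemma~\ref{lem:proj} applies to it.

Now take the coefficient of $\hbar^{j-1}$ in~\eqref{eq:quad} with $m=n-1$. The terms that contain $W_{1,-1}=\omega_{0,1}$ are
\[
\omega_{0,1}(u)\big(W_{n,j}(\sigma u,J)-W_{n,j}(u,J)\big).
\]
The remaining terms form the $\sigma$-invariant expression
\[
\mathcal R=W_{n+1,j-1}(u,\sigma u,J)+\sum_{\substack{j_1+j_2=j-1,\ j_1,j_2\geq0\\ J_1\sqcup J_2=J}}W_{1+|J_1|,j_1}(u,J_1)\,W_{1+|J_2|,j_2}(\sigma u,J_2).
\]
Both $\omega_{0,1}$ and $dx^2$ vanish at $\alpha$ to order exactly two. Using~\eqref{eq:lin}, we see that $W_{n,j}(u,J)-\mathcal R/(2\omega_{0,1}(u))$ is holomorphic at $\alpha$. We substitute this into Lemma~\ref{lem:proj}. Since $\mathcal R/\omega_{0,1}$ is odd under $\sigma$, we may replace $\int_\alpha^u$ by $\frac12\int_{\sigma u}^u$.

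Assign to $W_{n,j}$ the genus $g=(j+2-n)/2\in\frac12\Z$. The resulting formula is exactly~\eqref{eq:TR}, except that negative and half-integer genera are allowed. Its right hand side involves only smaller values of $j$, and $\mathcal R=0$ for $j=0$. By induction on $j$, the differential $W_{n,j}$ vanishes unless $g$ is a non-negative integer, and in that case it equals $\omega_{g,n}$. The statement on the cumulants now follows from Proposition~\ref{prop:as}.
\end{proof}

\begin{rmk}
Write $f(x(i\theta))=\sum_k\hat f(k)e^{ik\theta}$. The unstable terms are
\[
C_{0,1}(f)=\frac1\pi\int_a^bf\sqrt{E_F-V}\,dx,\qquad C_{0,2}(f_1,f_2)=\sum_{k\geq1}k\,\hat f_1(k)\hat f_2(k),
\]
in agreement with~\cite{BIPZ} and~\cite{DL}. The bidifferential $B$ is not $\varpi$-periodic in each variable, so the recursion does not descend to the elliptic curve $\C/\Lambda$.
\end{rmk}

\begin{rmk}
The theorem concerns correlators at equal times, and it uses the degree of $V$ in an essential way. For $\deg V>4$ the function $x(u)$ is not meromorphic, and we do not know a recursion by residues in that case.
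\end{rmk}

\section{ELSV-type formula}\label{sec:elsv}

In this section we combine Theorem~\ref{thm:TR} with the results of~\cite{Ey,DOSS}. The outcome is a sum over stable graphs with vertices placed at the points of $R$. It is the counterpart, for the full quartic model, of the position space Feynman rules of~\cite{CER}.

For $\alpha\in R$ define the numbers $c_\alpha$ and $s_{\alpha,k}$ by the identity of formal series in $z$
\[
c_\alpha\,z\,\exp\Big(-\sum_{k\geq1}s_{\alpha,k}z^k\Big)=\frac\nu2\,e^{z\partial_u^2/2}\big(\dot x(u)^2\big)\Big|_{u=\alpha}.
\]
They depend only on the turning point $x(\alpha)$. For example,
\[
c_\alpha=\frac{2V'(x(\alpha))^2}{\nu^3},\qquad s_{\alpha,1}=-\frac{2V''(x(\alpha))}{\nu^2}.
\]
Put $[\alpha]=\alpha$ if $\re\alpha>0$ and $[\alpha]=-\alpha$ otherwise. We define the edge and leg series
\[
\mathsf E_{\alpha,\alpha'}(z)=e^{z\partial_w^2/2}\Big(\beta(\alpha-\alpha'+w)-\frac{\delta_{\alpha,\alpha'}}{w^2}\Big)\Big|_{w=0},\qquad
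\mathsf F_\alpha(f;z)=\sum_{k\geq1}k\,\hat f(k)\,e^{-k[\alpha]+k^2z/2},
\]
both understood as formal series in $z$.

\begin{teo}\label{thm:ELSV}
For $2g-2+n>0$ we have
\begin{multline}\label{eq:ELSV}
C_{g,n}(f_1,\dots,f_n)=\sum_\Gamma\frac1{|\Aut\Gamma|}\sum_{(\alpha_v)}\ \int_{\prod_v\oM_{g_v,n_v}}\ \prod_v c_{\alpha_v}^{2-2g_v-n_v}\exp\Big(\sum_{k\geq1}s_{\alpha_v,k}\kappa_k^{(v)}\Big)\\
\times\prod_{e=(v,v')}\mathsf E_{\alpha_v,\alpha_{v'}}(\psi_e+\psi'_e)\ \prod_{i=1}^n\mathsf F_{\alpha_{v(i)}}(f_i;\psi_i).
\end{multline}
Here $\Gamma$ runs over the stable graphs of genus $g$ with $n$ legs, and $(\alpha_v)$ over the maps from the vertices of $\Gamma$ to $R$. The classes $\psi_e,\psi_e'$ belong to the two halves of the edge $e$, and $v(i)$ is the vertex that carries the $i$-th leg. The sum converges absolutely.
\end{teo}

\begin{proof}
We recall the theorem of~\cite{Ey,DOSS} in our normalization. Consider finitely many discs, labeled by $\alpha$, with coordinates $\zeta$ and involutions $\zeta\mapsto-\zeta$, and let
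\[
\omega_{0,1}=-c_\alpha\sum_{k\geq0}a_{\alpha,k}\zeta^{2k+2}d\zeta,\qquad
B=\Big(\frac{\delta_{\alpha,\alpha'}}{(\zeta-\zeta')^2}+\sum_{k,l\geq0}b^{\alpha,\alpha'}_{k,l}\zeta^k\zeta'^l\Big)d\zeta\,d\zeta',
\]
with $a_{\alpha,0}=1$. Then $\omega_{g,n}$ is a sum over labeled stable graphs as in~\eqref{eq:ELSV}, with the following weights:
\begin{itemize}
\item[--] the vertex weights are those of~\eqref{eq:ELSV}, where $\exp(-\sum s_{\alpha,k}z^k)=\sum(2k+1)!!\,a_{\alpha,k}z^k$;
\item[--] an edge has the weight $\sum(2k-1)!!\,(2l-1)!!\,b^{\alpha,\alpha'}_{2k,2l}\,\psi_e^k\psi_e'^l$;
\item[--] the $i$-th leg has the weight $\sum(2k-1)!!\,\psi_i^k\,[\zeta^{2k}]\big(B(u_i,\zeta)/d\zeta\big)$.
\end{itemize}

The recursion depends only on $\omega_{0,1}$, $B$, and the involutions. So we may apply this theorem to $\omega_{g,n}^T$ with $\zeta=u-\alpha$ and $\omega_{0,1}=-\frac\nu2\dot x^2du$. The identity
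\[
\sum_k(2k-1)!!\,z^k\,[\zeta^{2k}]F=e^{z\partial_\zeta^2/2}F\big|_{\zeta=0}
\]
turns the vertex and edge weights into those of~\eqref{eq:ELSV}. The leg weight becomes $e^{\psi_i\partial_u^2/2}\beta(u_i-\alpha)\,du_i$. We have $\beta(z)=\sum_{k\geq1}ke^{\mp kz}$ for $\pm\re z>0$, and $\hat f(k)=\hat f(-k)$. Hence the integral of the leg weight against $f_i/(2\pi i)$ is $\mathsf F_\alpha(f_i;\psi_i)$.

The vertex weights take finitely many values. The coefficients of the edge and leg series are $O(e^{-|\re(\alpha-\alpha')|})$ and $O(e^{-|\re\alpha|})$, respectively. Since $\Gamma$ is connected and has a leg, the sum over $(\alpha_v)$ converges absolutely. It remains to let $T\to\infty$ and use Lemma~\ref{lem:conv}.
\end{proof}

\begin{rmk}
By the virial theorem, the ground state energy of~\eqref{eq:MQM} equals $C_1(V+\frac12xV')$. So~\eqref{eq:ELSV} expresses all the corrections to the planar energy of~\cite{BIPZ} through intersection numbers.
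\end{rmk}

\begin{rmk}
The first two cases of~\eqref{eq:ELSV} read
\begin{align*}
C_{0,3}(f_1,f_2,f_3)&=\sum_{\alpha\in R}\frac{\nu^3}{2V'(x(\alpha))^2}\prod_{i=1}^3\sum_{k\geq1}k\,\hat f_i(k)\,e^{-k[\alpha]},\\
C_{1,1}(f)&=\sum_{\alpha\in R}\frac{\nu^3}{96\,V'(x(\alpha))^2}\sum_{k\geq1}k\,\hat f(k)\,e^{-k[\alpha]}\Big(k^2-2-\frac{4V''(x(\alpha))}{\nu^2}\Big).
\end{align*}
The following check shows that the non-real turning points do contribute. Let $V=x^2/4+\varepsilon x^4/8$. The classical motion is a Jacobi function $\mathrm{cn}$, whose nome $q$ satisfies $\varepsilon t=8q+272q^2+O(q^3)$. In $C_{1,1}(x^2)$, the points $0$ and $\pi i$ contribute $-4q+98q^2+O(q^3)$. The four points with $\re\alpha=\pm\frac12\re\varpi$ contribute $16q^2+O(q^3)$, and the others $O(q^3)$. The total is
\[
C_{1,1}(x^2)=-\frac{\varepsilon t}{2}+\frac{125}{32}\,\varepsilon^2t^2+O(\varepsilon^3),
\]
which is also the value given by second order Rayleigh--Schr\"odinger perturbation theory for the sum of $\int x^2\varphi_m^2\,dx$ over $m<N$.
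\end{rmk}

\end{document}
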